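\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}

\newcommand{\vc}[1]{\boldsymbol{#1}}
\newcommand{\qed}{\hfill$\square$\medskip}
\newcommand{\mbE}{\mathbb E}
\newcommand{\mbP}{\mathbb P}
\newcommand{\cX}{\mathcal X}
\newcommand{\cE}{\mathcal E}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Fixed points and extinction in lower Hessenberg branching processes: a direct approach}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short, self-contained proofs of the two main results of Braunsteins and Hautphenne on lower Hessenberg branching processes. The first says that, coordinate by coordinate, the fixed points of the progeny generating function fill the interval between the global and partial extinction probabilities, and take no other value except $1$. We deduce it from one bounded submartingale and the intermediate value theorem. The argument applies to every irreducible non-singular process with countably many types. The second result is a criterion for partial and global extinction, which we obtain by comparing the fixed point equation with its linearisation. No theory of branching processes in a varying environment is needed.
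\\\noindent\textbf{Keywords}: infinite-type branching process; fixed point; extinction criterion; submartingale; harmonic vector.
\end{abstract}

\section{Introduction}

In a multitype Galton-Watson branching process (MGWBP), individuals reproduce independently according to laws that depend on their types. We take the typeset to be $\cX=\{0,1,2,\dots\}$, write $Z_{n,j}$ for the number of type-$j$ individuals in generation $n$, and write $\mbP_i$ for the law of the process started from one individual of type $i$. Since $\cX$ is infinite, the population can survive even though each type dies out. One therefore distinguishes the \emph{global} and \emph{partial} extinction probabilities
\[
q_i=\mbP_i[\vc Z_n=\vc 0\text{ for some }n],\qquad
\tilde q_i=\mbP_i[\lim_{n\to\infty}Z_{n,j}=0\text{ for every }j].
\]
The vectors $\vc q$ and $\tilde{\vc q}$ are fixed points of the progeny generating vector $\vc G$. We denote the set of all fixed points and its projections by
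\[
S=\{\vc s\in[0,1]^{\cX}:\vc s=\vc G(\vc s)\},\qquad S_i=\{s_i:\vc s\in S\}.
\]

Moyal \cite{Moy} showed that $\vc q$ is the least element of $S$, and Bertacchi and Zucca \cite{BZ17} gave an irreducible example in which $S$ is uncountable. Braunsteins and Hautphenne \cite{BH} studied \emph{lower Hessenberg branching processes} (LHBPs), where the type of a child exceeds that of its parent by at most one. They single out two results as their main contribution. The first, \cite[Theorem 1]{BH}, locates $\vc q$ and $\tilde{\vc q}$ in $S$ and shows that $S_i=[q_i,\tilde q_i]\cup\{1\}$. The second, \cite[Theorem 5]{BH}, decides whether $\tilde{\vc q}=\vc 1$ and, under second moment conditions, whether $\vc q=\vc 1$.

Both proofs in \cite{BH} go through an embedded Galton-Watson process in a varying environment, whose individuals may have infinitely many children. Its extinction and explosion have to be matched with events of the original process, which requires an approximation theorem for $\tilde{\vc q}$ \cite[Appendix A]{BH}. Its fixed points are then matched with those of $\vc G$, under a dichotomy assumption \cite[Assumption 1]{BH}. The partial extinction criterion uses a second embedded process, and the global criterion is deduced from a theorem of Kersting \cite{Ker}. The extension of these criteria to strips \cite{BH20} follows the same route.

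Bertacchi, Braunsteins, Hautphenne and Zucca \cite[Theorem 1]{BBHZ} later proved half of the first result without the Hessenberg structure. Using an embedded single-type process, they showed that $\vc s\le\tilde{\vc q}$ whenever $\vc s\le\vc G(\vc s)$ and $\vc s\ne\vc 1$. This bound does not produce fixed points between $\vc q$ and $\tilde{\vc q}$. Tan and Zhang \cite{TZ} constructed infinitely many such points for a class of translation invariant processes, as limits of solutions to truncated systems.

Here we prove both results of \cite{BH} in full, without any of the reductions above.
\begin{itemize}
\item[\emph{(i)}] We let individuals reproduce one at a time. The bound $\vc s\le\tilde{\vc q}$ then follows because the increments of a convergent sequence tend to zero (Lemma~\ref{upper}).
\item[\emph{(ii)}] We obtain all of $[q_i,\tilde q_i]$ from a power series that \emph{equals} $\tilde q_i$ at $1$, so that $\tilde{\vc q}$ never has to be approximated (Theorem~\ref{FP}). Neither the Hessenberg structure nor the dichotomy assumption is used. To our knowledge the theorem is new in this generality.
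\item[\emph{(iii)}] We rewrite the extinction criteria in terms of the solution of $M\vc h=\vc h$, where $M$ is the mean progeny matrix. One direction of the global criterion becomes a telescoping sum, and the other an explicit solution of $\vc G(\vc s)\le\vc s$ (Theorem~\ref{EC}).
\end{itemize}
The deepest result that we quote is the convergence theorem for bounded submartingales.

Several ingredients come from earlier work. The statement of Lemma~\ref{upper} is that of \cite{BBHZ}. The submartingale $\vc s^{\vc Z_n}$ is standard, see \cite[Section 2.5]{BZ24}, as is the exploration of a tree one vertex at a time. Maillard and Tough \cite[Section 4.7]{MT} use a stopped martingale to prove a similar bound for branching Markov processes. The variables $Y_k$ of Section~3 are the first passage counts of \cite{BH}. Telescoping the reciprocals of survival probabilities is a classical device in varying environments \cite{Agr,Ker}. For the use of $\vc G(\vc s)\le\vc s$ to prove survival see \cite{Zuc}, and for invariant vectors of infinite non-negative matrices see \cite[Chapter 6]{Sen}.

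Section 2 fixes the setting, Section 3 treats \emph{(i)} and \emph{(ii)}, and Section 4 treats \emph{(iii)}. Inequalities, limits and suprema of vectors are componentwise. We write $|\vc r|=\sum_jr_j$ and $\vc s^{\vc r}=\prod_js_j^{r_j}$, with $0^0=1$. Cited results are numbered as in the arXiv versions.

\section{Preliminaries}

An individual of type $j$ has offspring vector $\vc r\in\mathbb N_0^{\cX}$, where $|\vc r|<\infty$, with probability $p_j(\vc r)$. We call the pair $(j,\vc r)$ \emph{possible} if $p_j(\vc r)>0$, and we set
\[
G_j(\vc s)=\sum_{\vc r}p_j(\vc r)\,\vc s^{\vc r},\qquad M_{j,\ell}=\sum_{\vc r}p_j(\vc r)\,r_\ell .
\]
The map $\vc G$ is non-decreasing on $[0,1]^{\cX}$, and it is continuous for componentwise convergence by dominated convergence.

We keep the two standing assumptions of \cite{BH}. The process is \emph{irreducible}: the graph with an edge $j\to\ell$ whenever $M_{j,\ell}>0$ is strongly connected. It is also \emph{non-singular}: some possible pair has $|\vc r|\ne1$. No other assumption is made before Section 4.

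All generations are finite. Hence global extinction is the event $\cE_g$ that the family tree is finite, and partial extinction is the event $\cE_p$ that the tree has finitely many individuals of each type. Each of these events holds if and only if it holds for the subtree of every child of the root, so $\vc q,\tilde{\vc q}\in S$. Finally, $\vc q$ is the limit of the iterates of $\vc G$ started at $\vc 0$, so monotonicity gives, for $\vc s\in[0,1]^{\cX}$,
\begin{equation}\label{lower}
\vc G(\vc s)\le\vc s\quad\Rightarrow\quad\vc q\le\vc s .
\end{equation}

\section{Fixed points and extinction probabilities}

We begin with a counterpart of \eqref{lower} for partial extinction.

\begin{lemma}\label{upper}
If $\vc s\in[0,1]^{\cX}\setminus\{\vc 1\}$ and $\vc s\le\vc G(\vc s)$, then $\vc s\le\tilde{\vc q}$.
\end{lemma}

\noindent\textbf{Proof:}
Let the individuals reproduce one at a time, finishing each generation before starting the next, so that every individual has its turn. The successive individuals of type $j$ read their offspring vectors from an i.i.d.\ sequence with law $p_j$. Almost surely, this sequence contains each $\vc r$ with $p_j(\vc r)>0$ infinitely often. So if type $j$ occurs infinitely often, then so does each possible pair $(j,\vc r)$, and hence each type $\ell$ with $M_{j,\ell}>0$. By irreducibility, almost surely on $\cE_p^c$, \emph{every possible pair is used infinitely often}.

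Let $\vc N_n$ count, by type, the individuals that have been born but have not reproduced after $n$ steps, with $\vc N_n=\vc 0$ once the tree is exhausted. Since $\vc s\le\vc G(\vc s)$, the sequence $W_n=\vc s^{\vc N_n}$ is a submartingale in $[0,1]$. It converges almost surely to a limit $W$, and $s_i\le\mbE_i[W]$. A step that uses the pair $(j,\vc r)$ satisfies $s_jW_{n+1}=\vc s^{\vc r}W_n$. Therefore, almost surely on $\cE_p^c$,
\[
s_jW=\vc s^{\vc r}W\qquad\text{for every possible pair }(j,\vc r).
\]

Suppose that $\mbP_i[W>0,\,\cE_p^c]>0$. Then $s_j=\vc s^{\vc r}$ for every possible pair. In particular $s_j\le s_\ell$ whenever $M_{j,\ell}>0$, so $\vc s=c\vc 1$ for a constant $c$ by irreducibility. Non-singularity gives $c=c^{|\vc r|}$ with $|\vc r|\ne1$, so $c\in\{0,1\}$. But $c=1$ is excluded, and $c=0$ makes $W$ vanish on $\cE_p^c$. This contradiction shows that $W=0$ almost surely on $\cE_p^c$, whence $s_i\le\mbE_i[W]\le\tilde q_i$.
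\qed

Next we solve the first $k$ equations of the system $\vc s=\vc G(\vc s)$. For $k\ge1$, let $Y_k$ be the number of individuals that are the first in their line of descent to have type at least $k$. Each of them is the root or has a parent of type less than $k$, so $Y_k$ is finite on $\cE_p$. Define the vector $\vc f_k(t)$ by
\[
f_{k,j}(t)=\mbE_j\big[t^{Y_k};\,\cE_p\big],\qquad j\in\cX,\ t\in[0,1].
\]

\begin{lemma}\label{curve}
The entries of $\vc f_k$ are continuous on $[0,1]$, and
\[
\vc f_k(0)\le\vc q,\qquad\vc f_k(1)=\tilde{\vc q},\qquad f_{k,j}(t)=G_j(\vc f_k(t))\quad\text{for }j<k .
\]
\end{lemma}

\noindent\textbf{Proof:}
The function $f_{k,j}$ is a power series with non-negative coefficients summing to $\tilde q_j$. This gives continuity and the value at $1$. On $\cE_p\cap\{Y_k=0\}$ only types less than $k$ occur, each finitely often, so $\cE_g$ holds. This gives the bound at $0$. If the root has type $j<k$, then $Y_k$ is the sum of its values on the subtrees of the children, and the indicator of $\cE_p$ is the product of its values on these subtrees. The subtrees are independent given the first generation, which gives the last identity.
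\qed

The following theorem contains \cite[Theorem 1]{BH}.

\begin{theorem}\label{FP}
For every irreducible non-singular MGWBP on $\cX$, we have $\vc q=\min S$ and
\[
S_i=[q_i,\tilde q_i]\cup\{1\}\qquad\text{for all }i\in\cX .
\]
Moreover, $\vc q=\tilde{\vc q}=\vc 1$ when $S=\{\vc 1\}$, and $\tilde{\vc q}=\sup(S\setminus\{\vc 1\})$ when $S\neq\{\vc 1\}$.
\end{theorem}

\noindent\textbf{Proof:}
We know that $\vc q,\tilde{\vc q},\vc 1\in S$. By \eqref{lower} and Lemma~\ref{upper}, every $\vc s\in S\setminus\{\vc 1\}$ satisfies $\vc q\le\vc s\le\tilde{\vc q}$.

Conversely, let $x\in[q_i,\tilde q_i]$. By Lemma~\ref{curve} and the intermediate value theorem, for each $k$ there is a $t_k$ with $f_{k,i}(t_k)=x$. By compactness, a subsequence of the vectors $\vc f_k(t_k)$ converges to some $\vc s\in[0,1]^{\cX}$. Then $s_i=x$, and $\vc s=\vc G(\vc s)$ by Lemma~\ref{curve} and the continuity of $\vc G$.

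It remains to identify the supremum when $S\ne\{\vc 1\}$, that is, when $\vc q\ne\vc 1$. If $q_i=\tilde q_i$, then $\vc q$ attains the bound $\tilde q_i$. Otherwise each $x\in[q_i,\tilde q_i)$ is the $i$th entry of a fixed point, and this fixed point differs from $\vc 1$.
\qed

\begin{remark}\rm
It follows that $S=\{\vc q,\vc 1\}$ if $\vc q=\tilde{\vc q}$, and that $S$ is uncountable otherwise. For a singular process every constant vector is a fixed point. Thus the conjecture of Bertacchi and Zucca that $S$ is either finite or uncountable, as recorded in \cite[Section 1]{TZ}, holds in the irreducible case.
\end{remark}

\section{Extinction criteria}

From now on the process is a LHBP: $M_{k,j}=0$ for $j>k+1$, and $M_{k,k+1}>0$. The criteria of \cite{BH} involve two recursively defined sequences, whose definition presupposes that the entries of $M$ are finite. Put $A_{k,ij}=(\partial^2G_k/\partial s_i\partial s_j)(\vc 1)$ and $m_{i\to k}=\prod_{j=i}^k\mu_j$, an empty product being $1$. For $k\ge0$, the sequences are given by
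\begin{equation}\label{mu}
\mu_k=\frac{M_{k,k+1}}{1-x_k},\qquad\text{where}\quad x_k=\sum_{i=0}^kM_{k,i}\,m_{i\to k-1},
\end{equation}
and
\begin{equation}\label{a}
(1-x_k)\,a_k=\sum_{i=0}^kM_{k,i}\sum_{j=i}^{k-1}a_j\,m_{i\to j-1}\,m_{j+1\to k}^2+\sum_{i,j=0}^{k+1}A_{k,ij}\,m_{i\to k}\,m_{j\to k}.
\end{equation}
We use only these formulas, and not the interpretation of $\mu_k$ and $a_k$ as moments.

Row $k$ of the equation $M\vc h=\vc h$ determines $h_{k+1}$ from $h_0,\dots,h_k$. Let $\vc h$ be the unique real solution with $h_0=1$.

\begin{lemma}\label{harm}
We have $0<\mu_k<\infty$ for all $k$ if and only if $h_k>0$ for all $k$. In that case $m_{i\to k}=h_i/h_{k+1}$ and
\begin{equation}\label{xh}
(1-x_k)\,h_k=M_{k,k+1}\,h_{k+1}.
\end{equation}
\end{lemma}

\noindent\textbf{Proof:}
Suppose that $h_0,\dots,h_k>0$ and that $\mu_j=h_j/h_{j+1}$ for $j<k$. Then $x_kh_k=\sum_{i\le k}M_{k,i}h_i$, so \eqref{xh} is row $k$ of $M\vc h=\vc h$. Hence $0<\mu_k<\infty$ exactly when $h_{k+1}>0$, and then $\mu_k=h_k/h_{k+1}$. The lemma follows by induction.
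\qed

The next lemma bounds the error made in linearising $\vc G$ at $\vc 1$. Set
\[
A_k(\vc u)=\sum_{i,j=0}^{k+1}A_{k,ij}\,u_iu_j,\qquad d_k=\mbE_k\big[(Z_{1,k+1}-1)^+\big].
\]

\begin{lemma}\label{quad}
For all $\vc u\in[0,1]^{\cX}$ and $k\ge0$,
\[
(M\vc u)_k-\tfrac12A_k(\vc u)\;\le\;1-G_k(\vc 1-\vc u)\;\le\;(M\vc u)_k-d_k\,u_{k+1}^2 .
\]
\end{lemma}

\noindent\textbf{Proof:}
List the children of a type-$k$ root, those of type $k+1$ first, and let $y_1,y_2,\dots$ be the values of $\vc u$ at their types. The middle term is the expectation of
\[
1-\prod_\alpha(1-y_\alpha)=\sum_\alpha y_\alpha\prod_{\beta<\alpha}(1-y_\beta).
\]
This is at least $\sum_\alpha y_\alpha-\sum_{\beta<\alpha}y_\alpha y_\beta$. It is at most $\sum_\alpha y_\alpha-(Z_{1,k+1}-1)^+u_{k+1}^2$, because each type-$(k+1)$ child after the first contributes at most $u_{k+1}(1-u_{k+1})$. Now take expectations.
\qed

We can now prove \cite[Theorem 5]{BH}.

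\begin{theorem}\label{EC}
For an irreducible non-singular LHBP,
\begin{equation}\label{PEC}
\tilde{\vc q}=\vc 1\quad\Leftrightarrow\quad0<\mu_k<\infty\ \text{ for all }k\ge0 .
\end{equation}
If $\tilde{\vc q}=\vc 1$, $\sup_ka_k/\mu_k<\infty$ and $\delta:=\inf_k\mbP_k[Z_{1,k+1}\ge2]>0$, then
\begin{equation}\label{GEC}
\vc q=\vc 1\quad\Leftrightarrow\quad\sum_{k=0}^\infty\frac1{m_{0\to k}}=\infty .
\end{equation}
\end{theorem}

\noindent\textbf{Proof of \eqref{PEC}:}
By Lemma~\ref{harm}, the right-hand side says that all $h_k$ are positive. Suppose this holds, and put $s_j=e^{-\varepsilon h_j}$ with $\varepsilon>0$. Jensen's inequality gives $G_j(\vc s)\ge e^{-\varepsilon(M\vc h)_j}=s_j$, so $\vc s\le\tilde{\vc q}$ by Lemma~\ref{upper}. Letting $\varepsilon\to0$ gives $\tilde{\vc q}=\vc 1$.

Conversely, suppose $\tilde{\vc q}=\vc 1$. Fix $k\ge1$ and put $\vc u(t)=(1-f_{k,j}(t))_{0\le j\le k}$ for $t<1$. This vector is non-zero, since $u_k(t)=1-t$, and it tends to $\vc 0$ as $t\uparrow1$. For $j<k$, the function $G_j$ depends only on $s_0,\dots,s_k$ and is continuously differentiable on $[0,1]^{k+1}$, so Lemma~\ref{curve} gives
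\[
u_j(t)=\sum_{\ell=0}^kM_{j,\ell}\,u_\ell(t)+o(|\vc u(t)|)\qquad\text{as }t\uparrow1 .
\]
Any limit point of $\vc u(t)/|\vc u(t)|$ is therefore a non-negative, non-zero solution of the first $k$ rows of $M\vc v=\vc v$. Such a solution equals $v_0\,(h_0,\dots,h_k)$, so $h_k\ge0$. As $k$ is arbitrary, $\vc h\ge\vc 0$. By irreducibility, $h_j=(M^n\vc h)_j\ge(M^n)_{j,0}>0$ for a suitable $n$.
\qed

\noindent\textbf{Proof of \eqref{GEC}:}
All $h_k$ are now positive and $1/m_{0\to k}=h_{k+1}$. We must show that $\vc q\ne\vc 1$ if and only if $\sum_kh_k<\infty$. In both directions we write vectors as $u_k=h_kv_k$, for which $M\vc h=\vc h$ gives
\begin{equation}\label{diff}
(M\vc u)_k-u_k=\sum_{i=0}^{k+1}M_{k,i}\,h_i\,(v_i-v_k).
\end{equation}

\emph{Suppose that $\vc q\ne\vc 1$}, and take $\vc u=\vc 1-\vc q$. By the upper bound in Lemma~\ref{quad}, the left-hand side of \eqref{diff} is at least $d_kh_{k+1}^2v_{k+1}^2$. If $v_0\le\dots\le v_k$, then the terms with $i\le k$ on the right are non-positive, so
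\[
v_{k+1}-v_k\;\ge\;\frac{d_k}{M_{k,k+1}}\,h_{k+1}v_{k+1}^2\;\ge\;\frac{\delta}{1+\delta}\,h_{k+1}v_{k+1}^2 .
\]
The last step uses $M_{k,k+1}\le1+d_k$ and $d_k\ge\delta$. By induction, $\{v_k\}$ is non-decreasing and this inequality holds for every $k$. Choose $K$ with $v_K>0$. For $k\ge K$, dividing by $v_kv_{k+1}$ gives
\[
\frac{\delta}{1+\delta}\,h_{k+1}\le\frac1{v_k}-\frac1{v_{k+1}} .
\]
The right-hand side telescopes, so $\sum_kh_k<\infty$.

\emph{Suppose that $\sum_kh_k<\infty$.} The non-negative numbers $b_k=(a_k/\mu_k)h_{k+1}=a_kh_{k+1}^2/h_k$ are then summable, and we put $B_k=\sum_{j\ge k}b_j$. Multiplying \eqref{a} by $h_{k+1}^2$ and using Lemma~\ref{harm}, we obtain
\[
M_{k,k+1}h_{k+1}(B_k-B_{k+1})=\sum_{i=0}^kM_{k,i}\,h_i\,(B_i-B_k)+A_k(\vc h).
\]
Take $v_k=\varepsilon-\varepsilon^2B_k$. As $\{h_k\}$ and $\{B_k\}$ are bounded, we can choose $\varepsilon>0$ so that $0<u_k\le\varepsilon h_k\le1$ for all $k$. By \eqref{diff} and the last display,
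\[
(M\vc u)_k-u_k=\varepsilon^2A_k(\vc h)\ge A_k(\vc u).
\]
The lower bound in Lemma~\ref{quad} now gives $\vc G(\vc 1-\vc u)\le\vc 1-\vc u$. By \eqref{lower}, $\vc q\le\vc 1-\vc u$, so $\vc q\ne\vc 1$.
\qed

\begin{remark}\rm
Each of the two conditions on the offspring laws is used in one direction only. When $\tilde{\vc q}=\vc 1$, divergence of the series and $\delta>0$ imply $\vc q=\vc 1$ with no second moment assumption. Convergence of the series and $\sup_ka_k/\mu_k<\infty$ imply $\vc q\ne\vc 1$ even if $\delta=0$.
\end{remark}

\section{Conclusion}

The identity $S_i=[q_i,\tilde q_i]\cup\{1\}$ depends only on irreducibility and non-singularity. The Hessenberg structure enters in the extinction criteria, where it makes the solution of $M\vc h=\vc h$ with $h_0=1$ unique and the ratios $(1-q_k)/h_k$ monotone. In terms of this vector, partial extinction is certain exactly when all its entries are positive. Under the conditions of Theorem~\ref{EC}, global survival is then possible exactly when they are summable. We have not revisited the further results of \cite{BH} on the decay rates of fixed points and on strong local survival.

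\end{document}
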